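\documentclass[a4paper, 11pt, leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint,enumitem}
\usepackage[textwidth=16cm,centering]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\Per}{Per}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\NN}{\mathscr{N}}
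\newcommand{\EE}{\mathscr{E}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\D}{\mathrm{D}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\varrho}

\title{Sharp estimates for liftings of manifold-valued maps\\ of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\EE\to\NN$ be a Riemannian covering of a closed manifold and let $\Omega\subseteq\R^d$ be a bounded Lipschitz domain. We prove that every $u\in\BV(\Omega,\NN)$ has a lifting whose variation is at most $C_\Omega\log(2+\diam\NN/\sys)$ times that of~$u$, where $\sys$ is the systole of the covering and $C_\Omega$ does not depend on the target. The logarithm is optimal. A weighted form of the estimate holds for every complete target. For complete targets with positive systole, $W^{1,p}$-maps have BV-liftings if $p>1$, but need not have any if $p=1$. For the universal covering and $d\geq3$, we also identify exactly the best constant that is valid on all domains.
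\end{abstract}

\section{Introduction}

Let $\NN$ be a smooth, connected, complete Riemannian manifold without boundary, and let
\[
 \pi\colon\EE\to\NN
\]
be a connected Riemannian covering with at least two sheets. The main example is the universal covering. If $\Omega\subseteq\R^d$ is open and $u\colon\Omega\to\NN$ is measurable, a \emph{lifting} of~$u$ is a measurable map $v\colon\Omega\to\EE$ with $\pi\circ v=u$ a.e. We assume throughout that $d\geq2$, as on an interval the matter reduces to the lifting of paths. This paper deals with the

\medskip
\textbf{Quantitative lifting problem.} If $u$ has bounded variation, by how much must the variation of a lifting exceed that of~$u$?

\medskip
Liftings in Sobolev spaces are well understood, through the work of Bourgain, Brezis and Mironescu~\cite{BBM}, Bethuel and Chiron~\cite{BC}, Mironescu and Van Schaftingen~\cite{MVS} and Van Schaftingen~\cite{VS}. A map of class $W^{1,p}$ with $p<2$ may have no lifting in the same class, and Bethuel and Chiron conjectured that, for closed targets, it has one in~BV. For $\NN=\SS^1$, BV-liftings were constructed by Giaquinta, Modica and Sou\v{c}ek~\cite{GMS}. D\'avila and Ignat~\cite{DI} showed that the variation grows at most by a factor~$2$, which is optimal (see also Merlet~\cite{Merlet}). Ignat and Lamy~\cite{IL} obtained the same optimal factor for real projective spaces.

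The closest result to ours is due to Canevari and Orlandi. Having treated abelian fundamental groups in~\cite{CO1}, they settled the conjecture in~\cite{CO}: if $\NN$ is closed, $\pi$ is its universal covering and $\Omega$ is smooth and bounded, then every $u\in\BV(\Omega,\NN)$ has a lifting with
\begin{equation}\label{CO}
 \abs{\D v}(\Omega)\leq C_{\Omega,\NN}\abs{\D u}(\Omega).
\end{equation}
The constant is not explicit, and depends on the domain and on a Euclidean embedding of~$\NN$. Later work has related liftings of torus-valued maps to Plateau's problem~\cite{CL} and has given lower bounds on the jump set for double coverings~\cite{CDS}; see also~\cite{CCGM} for a lifting result motivated by polycrystals. Our purpose is to find the sharp form of~\eqref{CO}, and to see what survives when $\NN$ is not compact.

\paragraph{Setting.}
We measure variations intrinsically, in the spirit of~\cite{KS,IL}. For $z\in\R^d$, let $\Omega_z$ be the set of points $x$ such that the segment $[x,x+z]$ lies in~$\Omega$. For a measurable map $u$ from $\Omega$ to a separable metric space~$X$, we put
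\[
 \Var_z(u,\Omega):=\sup_{h>0}\frac1h\int_{\Omega_{hz}}\dist\big(u(x+hz),u(x)\big)\,\d x,
 \qquad
 \Var(u,\Omega):=\fint_{\SS^{d-1}}\Var_\theta(u,\Omega)\,\d\theta,
\]
and we write $u\in\BV(\Omega,X)$ if $\Var(u,\Omega)<+\infty$. Manifolds carry their geodesic distance. If $\NN\subseteq\R^m$ is compact, then $\Var(u,\Omega)$ is comparable to $\abs{\D u}(\Omega)$. Moreover, $\abs{\D v}(\Omega)\leq C_d\Var(v,\Omega)$ for any isometric embedding of~$\EE$. Sobolev spaces of maps into $\NN$ are defined by means of a closed isometric embedding~\cite{Muller}.

Fix base points $y_0\in\NN$ and $\tilde y_0\in\pi^{-1}(y_0)$. For $y\in\NN$, we define
\begin{gather*}
 s(y):=\inf\{\dist(b,b')\colon b,b'\in\pi^{-1}(y),\ b\neq b'\},\qquad
 R(y):=\min\{\dist(y,y_0),\,\diam\pi^{-1}(y)\},\\
 w(y):=\log\left(2+\frac{R(y)}{s(y)}\right),\qquad \sys:=\inf_{\NN}s .
\end{gather*}
For the universal covering, $\sys$ is the usual systole of~$\NN$. Let $\dist^w$ be the distance on $\NN$ obtained by integrating $w$ along curves, and let $\Var^w$ be the variation computed with~$\dist^w$.

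\begin{maintheorem}\label{th:main}
Let $\Omega\subseteq\R^d$ be a bounded Lipschitz domain. Every $u\colon\Omega\to\NN$ with $\Var^w(u,\Omega)<+\infty$ has a lifting $v$ such that
\[
 \Var(v,\Omega)\leq C_\Omega\Var^w(u,\Omega),\qquad
 \dist(v,\tilde y_0)\leq2\dist(u,y_0)\quad\text{a.e.,}
\]
where $C_\Omega$ depends on $\Omega$ only. In particular, if $\NN$ is compact, every $u\in\BV(\Omega,\NN)$ has a bounded lifting with
\begin{equation}\label{log}
 \Var(v,\Omega)\leq C_\Omega\log\left(2+\frac{\diam\NN}{\sys}\right)\Var(u,\Omega).
\end{equation}
If $d=2$, the same holds on every open set $\Omega$, with an absolute constant in place of~$C_\Omega$.
\end{maintheorem}

Neither the dimension of $\NN$, nor its curvature, nor the algebraic structure of its fundamental group enters the estimate.

\begin{maincor}\label{cor}
Let $\Omega$ be a bounded Lipschitz domain and let $\NN$ be complete.
\begin{enumerate}[label=(\roman*)]
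\item If $\pi$ has two sheets, every $u\in\BV(\Omega,\NN)$ has a lifting with $\Var(v,\Omega)\leq C_\Omega\Var(u,\Omega)$.
\item If $\sys>0$, every $u\in W^{1,1}(\Omega,\NN)$ with $\abs{\nabla u}\log(2+\abs{\nabla u})\in L^1(\Omega)$ has a lifting in $\BV(\Omega,\EE)$. This applies to every $u\in W^{1,p}(\Omega,\NN)$ with $p>1$.
\end{enumerate}
\end{maincor}

The next result shows that the logarithm in~\eqref{log} has the right order, and that neither assumption in Corollary~\ref{cor}(ii) can be dropped. In particular, the Bethuel--Chiron conjecture does not extend to complete targets.

\begin{maintheorem}\label{th:sharp}
Let $\Omega\subseteq\R^d$ be a bounded Lipschitz domain. In the following statements, liftings are taken to the universal covering.
\begin{enumerate}[label=(\roman*)]
\item For each $n\geq8$ there are a closed surface $\NN_n$ with $\diam\NN_n\leq Cn\sys$ and a non-constant map $u\in\bigcap_{p<2}W^{1,p}(\Omega,\NN_n)$ all of whose liftings satisfy
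$\Var(v,\Omega)\geq c_\Omega(\log n)\Var(u,\Omega)$.
\item There are a Riemannian covering space $\Sigma$ of a closed surface and a map $u\in W^{1,1}(\Omega,\Sigma)$ with no BV-lifting, such that $\abs{\nabla u}\log^\alpha(2+\abs{\nabla u})\in L^1(\Omega)$ for all $0\leq\alpha<1$.
\item There are a complete surface $\Sigma'$ and a map $u\in\bigcap_{p<2}W^{1,p}(\Omega,\Sigma')$ with no BV-lifting.
\end{enumerate}
\end{maintheorem}

One may also fix the covering and let the domain vary. A \emph{random section} is a jointly measurable family of maps $\sigma_\xi\colon\NN\to\EE$, indexed by the points $\xi$ of a probability space, such that $\pi\circ\sigma_\xi$ is the identity. Let $\Lambda(\pi)\in[1,+\infty]$ be the infimum of the numbers $L$ for which some random section satisfies
\begin{equation}\label{random}
 \Ex\,\dist\big(\sigma_\xi(y),\sigma_\xi(y')\big)\leq L\dist(y,y')\qquad\text{for all }y,y'\in\NN.
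\end{equation}

\begin{maintheorem}\label{th:exact}
Let $\pi$ be a normal covering, for instance the universal one.
\begin{enumerate}[label=(\roman*)]
\item If $\Lambda(\pi)<+\infty$, then for every open set $\Omega\subseteq\R^d$, every $u\in\BV(\Omega,\NN)$ has a lifting with $\Var(v,\Omega)\leq\Lambda(\pi)\Var(u,\Omega)$.
\item For each $d\geq3$, no constant smaller than $\Lambda(\pi)$ has this property, even if only smooth bounded domains are considered.
\item If $\NN$ is compact and is covered by $m$ balls of radius $\sys/10$, then
$2\leq\Lambda(\pi)\leq25+24\log m$.
\item For the covering $\R^n\to\T^n:=\R^n/\Z^n$, we have $1+n\kappa_n\leq\Lambda(\pi)\leq1+\sqrt n$, where $\kappa_n:=\fint_{\SS^{n-1}}\abs{\theta_1}\d\theta$.
\end{enumerate}
\end{maintheorem}

Thus the constant in~\eqref{CO} can be taken independent of~$\Omega$, and averaging over sections, which is the method of~\cite{DI,Merlet,IL}, always achieves the best such constant when $d\geq3$. The value $2$ is exceeded already for~$\T^2$, since $1+2\kappa_2=1+4/\pi$. Moreover, $\Lambda(\pi)$ has order $\sqrt n$ for~$\T^n$, whereas the logarithm in~\eqref{log} has order $\log n$. Hence $C_\Omega$ in Theorem~\ref{th:main} must depend on $\Omega$ when $d\geq3$, and Theorem~\ref{th:exact}(ii) is false for $d=2$. We do not determine the exact best constant for a given covering on one fixed domain.

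As in~\cite{CO}, we prove Theorem~\ref{th:main} by discretising, lifting and passing to the limit, but we use no embedding or retraction. We sample $u$ on a grid and, for each dyadic scale between $s$ and~$R$, we split the grid into clusters on which $u$ oscillates by no more than that scale. We then lift along paths through the centres of the clusters. Hierarchies of this kind come from the approximation of metrics by trees~\cite{AKPW,Bartal,FRT}. The main point is that each scale costs a bounded multiple of the variation, whatever the target (Proposition~\ref{prop:partition}). For planar graphs this is a theorem of Klein, Plotkin and Rao~\cite{KPR}. For general graphs, the classical region-growing argument~\cite{GVY} loses a logarithm of the number of vertices, and the loss cannot be avoided. We remove it for $\Z^d$ by combining region growing with the isoperimetric and Poincar\'e inequalities. Theorem~\ref{th:sharp} rests on a continuous version of the lower bound in~\cite{AKPW} for spanning trees of the square grid. The upper bound in Theorem~\ref{th:exact}(iii) adapts the random partitions of~\cite{CKR,FRT}, whose use in analysis goes back to~\cite{LN}.

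Section~\ref{sect:prelim} collects elementary facts on variations and coverings. In Section~\ref{sect:grid} we treat maps defined on a grid. Theorems~\ref{th:main}, \ref{th:sharp} and~\ref{th:exact} are proved in Sections~\ref{sect:main}, \ref{sect:sharp} and~\ref{sect:exact}, respectively.

\section{Preliminaries}\label{sect:prelim}

\subsection{The intrinsic variation}

We denote by $\mathbf e_1,\ldots,\mathbf e_d$ the canonical basis of~$\R^d$.

\begin{lemma}\label{lemma:var}
Let $X$ be a separable metric space and let $u\colon\Omega\to X$ be measurable.
\begin{enumerate}[label=(\roman*)]
\item The supremum that defines $\Var_z(u,\Omega)$ is also the limit as $h\to0$.
\item $\Var(u,\Omega)$ is lower semicontinuous under a.e. convergence, is superadditive on disjoint open sets, and equals $\sup_{\omega\Subset\Omega}\Var(u,\omega)$. Composition with an $L$-Lipschitz map multiplies it by $L$ at most.
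\item We have $\kappa_d\sup_{\abs z=1}\Var_z(u,\Omega)\leq\Var(u,\Omega)\leq\sum_i\Var_{\mathbf e_i}(u,\Omega)$.
\item If $u\in L^1_{\mathrm{loc}}(\Omega,\R^m)$, then $\Var_z(u,\Omega)=\abs{\D_zu}(\Omega)$. If $m=1$, then $\Var(u,\Omega)=\kappa_d\abs{\D u}(\Omega)$.
\item For any ball $B\subseteq\Omega$ there is $y\in u(B)$ such that $\int_B\dist(u,y)\,\d x\leq C_B\Var(u,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi(h)$ be the integral in the definition of $\Var_z$. The function $\psi$ is subadditive, by the triangle inequality. It is lower semicontinuous, by Fatou's lemma and the local continuity of translations in measure. Therefore
\[
 \psi(h)\leq\liminf_{t\to0}\psi(\lfloor h/t\rfloor t)\leq h\liminf_{t\to0}\psi(t)/t,
\]
which gives~(i). Statement~(ii) follows from~(i), Fatou's lemma and monotone convergence, and holds for each $\Var_z$ as well.

For $\omega\Subset\Omega$, the triangle inequality and~(i) give $\Var_{z+z'}(u,\omega)\leq\Var_z(u,\Omega)+\Var_{z'}(u,\Omega)$. Hence $z\mapsto\Var_z(u,\Omega)$ is a seminorm, possibly with infinite values. If it takes an infinite value, it does so almost everywhere. Otherwise it dominates a linear form of the same norm. This proves~(iii).

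Statement~(iv) is the characterisation of BV by difference quotients~\cite[Chapter~3]{AFP}. Finally, $\int_B\int_B\dist(u(x),u(x'))\,\d x\,\d x'\leq\int_{\abs z\leq\diam B}\Var_z(u,B)\,\d z$, and (v) follows from~(iii).
\end{proof}

By~(v) and the scalar Poincar\'e inequality, if $u\in\BV(\Omega,X)$ then $\dist(u,y)$ is locally integrable for every $y\in X$, and it is integrable if $\Omega$ is a bounded Lipschitz domain. For $u\in W^{1,1}(\Omega,\NN)$, integration along segments gives
\begin{equation}\label{sobolev}
 \Var(u,\Omega)\leq\int_\Omega\abs{\nabla u}\d x,\qquad
 \Var^w(u,\Omega)\leq\int_\Omega w(u)\abs{\nabla u}\d x.
\end{equation}

\subsection{The fibres of $\pi$}

Since $\NN$ is complete, so is $\EE$, and closed bounded subsets of $\EE$ are compact. Lifting a minimising geodesic from $y$ to $y'$ yields a bijection $\pi^{-1}(y)\to\pi^{-1}(y')$ that moves each point by exactly $\dist(y,y')$. It follows that $s$ and $R$ are $2$-Lipschitz. The function $s$ is positive, and $R$ vanishes only at~$y_0$. In particular, $w$ is continuous and $w\geq\log2$.

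For each ordered pair of points of $\NN$, we fix a minimising geodesic that joins them. The \emph{broken geodesic} through a finite list of points is the concatenation of these curves.

\section{The case of maps on a grid}\label{sect:grid}

We regard $\Z^d$ as a graph, in which $x\sim x'$ if $\abs{x-x'}=1$. Given a pseudo-distance $\rho$ and an edge $e=\{x,x'\}$, we write $\rho(e):=\rho(x,x')$. We denote by $\rho[A]$ the sum of $\rho(e)$ over the edges with both endpoints in~$A$. We shall work with a set $X\subseteq\Z^d$ and a map $u\colon X\to\NN$ in one of two situations:
\begin{enumerate}[label=(\Alph*)]
\item $X=\Z^d$ and $u$ is constant outside a finite set;
\item $d=2$ and $X$ is finite.
\end{enumerate}

\begin{prop}\label{prop:grid}
In cases (A) and (B), there is $v\colon X\to\EE$ such that $\pi\circ v=u$, $\dist(v,\tilde y_0)\leq2\dist(u,y_0)$ and
\[
 \sum_{x\sim x'}\dist(v(x),v(x'))\leq C_d\sum_{x\sim x'}\dist^w(u(x),u(x')),
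\]
where the sums run over the edges of $X$ and $C_d$ depends only on~$d$.
\end{prop}

The proof depends on the following result. A partition \emph{cuts} an edge if the endpoints belong to different classes.

\begin{prop}\label{prop:partition}
Let $\rho$ be a pseudo-distance on $X$. Assume either that $X=\Z^d$ and $\rho$ vanishes between any two points outside some finite set, or that $X$ is a finite subset of~$\Z^2$. For every $\Delta>0$, there is a partition of $X$ into sets of $\rho$-diameter at most $\Delta$ that cuts at most $C_d\,\rho[X]/\Delta$ edges.
\end{prop}

We need some notation. For disjoint sets $A,B\subseteq\Z^d$, let $\cut(A,B)$ be the number of edges between them, and let $\Per(A):=\cut(A,\Z^d\setminus A)$. A cube of side $r$ is a product of $d$ intervals of $r$ consecutive integers. We use three elementary facts.
\begin{enumerate}[label=(\alph*)]
\item $\Per(A)\geq\abs A^{(d-1)/d}$ for every finite set $A$, by the Loomis--Whitney inequality.
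\item Given a point $y$ and $0\leq\alpha<\beta$, there is $t\in(\alpha,\beta)$ such that at most $\rho[A]/(\beta-\alpha)$ edges of $A$ have exactly one endpoint in $\{\rho(\cdot,y)\leq t\}$. This follows by averaging over~$t$.
\item If $Q$ is a product of $d$ intervals of at most $t$ integers each, there is $y\in Q$ with $\sum_{x\in Q}\rho(x,y)\leq t\rho[Q]/2$. Indeed, join each ordered pair of points of $Q$ by the path that changes the coordinates in their natural order. Each edge lies on at most $t\abs Q/2$ of these paths, and we average over~$y$.
\end{enumerate}

\begin{lemma}\label{lemma:piece}
There is $\Theta\geq1$, depending only on $d$, with the following property. Let $D\subseteq\Z^d$ be finite and non-empty, and let $\rho\leq1$ be a pseudo-distance on~$D$. Define a measure on $D$ by
\[
 \nu_D(A):=\cut(A,\Z^d\setminus D)+\Theta\sum_{x\in A}\ \sum_{x'\in D,\,x'\sim x}\rho(x,x').
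\]
Then there is a non-empty set $F\subseteq D$ of $\rho$-diameter at most $1/2$ such that
$\cut(F,D\setminus F)\leq\nu_D(F)/2$.
\end{lemma}

\begin{proof}
We write $\nu:=\nu_D$ and choose the constants in this order:
\[
 \gamma:=\frac1{48},\quad M:=8d\,3^d,\quad\delta:=(2^{-d-1}\gamma)^d,\quad
 b:=\left\lceil\frac{16M}{\delta}\right\rceil,\quad
 \Theta:=\frac{8b^dM}{\gamma\,\delta^{(d-1)/d}}.
\]

\setcounter{step}{0}
\begin{step}[A minimal sparse set]
For $B\subseteq D$, let $\Phi(B):=\cut(B,D\setminus B)-\nu(B)/4$. We call $B$ \emph{sparse} if it is non-empty and $\Phi(B)\leq0$. The set $D$ is sparse. Let $n$ be the least side of a cube that contains a sparse set, and let $S$ be a sparse set in such a cube that is minimal for inclusion. Then
\begin{equation}\label{minimal}
 \Phi(S)\leq0,\qquad\Phi(B)\geq0\quad\text{for every }B\subsetneq S.
\end{equation}
If $n=1$, we take $F:=S$. Suppose $n\geq2$. If $Q$ is a cube of side $r<n$, then $Q\cap D$ is not sparse, so $\nu(Q\cap D)\leq4\Per(Q)=8d\,r^{d-1}$. A cube of side $r\leq2n-1$ is covered by $3^d$ cubes of side $\lceil r/3\rceil<n$. Hence
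\begin{equation}\label{frostman}
 \nu(Q\cap D)\leq Mr^{d-1}\qquad\text{for every cube $Q$ of side }r\leq2n-1.
\end{equation}
\end{step}

\begin{step}[Choice of a cube]
Fix $x_0\in S$, and let $Q_j:=x_0+\{-j,\ldots,j\}^d$ and $a_j:=\abs{S\cap Q_j}$. Let $j\geq0$ be the first index such that $a_{j+1}-a_j\leq\gamma a_j^{(d-1)/d}$. Since $S\subseteq Q_{n-1}$, we have $j\leq n-1$. For $i<j$, the opposite inequality and $a_i\geq1$ imply $a_{i+1}^{1/d}\geq a_i^{1/d}+2^{-d}\gamma$. Thus $a_j^{1/d}\geq2^{-d}\gamma(j+1)$.

Put $Q:=Q_j$, $r:=2j+1$ and $A:=S\cap Q$. A point outside $Q$ has at most one neighbour in~$Q$, and has none unless it belongs to~$Q_{j+1}$. Therefore
\begin{equation}\label{fat}
 \abs A\geq\delta r^d,\qquad\cut(A,S\setminus A)\leq\gamma\abs A^{(d-1)/d}.
\end{equation}
\end{step}

\begin{step}[A bounded number of balls cover half of $A$]
Extend $\rho$ to a pseudo-distance $\bar\rho$ on $\Z^d$, by setting $\bar\rho(x,x'):=1$ if exactly one of the two points is in $D$, and $\bar\rho(x,x'):=0$ if neither is. By~\eqref{frostman}, $\bar\rho[Q]\leq\nu(Q\cap D)\leq Mr^{d-1}$.

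If $r\leq b$, split $Q$ into single points. Otherwise, split it into $b^d$ boxes with sides at most $2r/b$. In either case, by~(c), we can choose a point $y_{Q'}$ in each box $Q'$ so that
\[
 \sum_{Q'}\sum_{x\in Q'}\bar\rho(x,y_{Q'})\leq\frac{Mr^d}{b}.
\]
The number of terms that exceed $1/8$ is at most $8Mr^d/b\leq\abs A/2$. If $x\in A$ and $\bar\rho(x,y_{Q'})\leq1/8$, then $y_{Q'}\in D$. So there are points $y_1,\ldots,y_J\in D$, with $J\leq b^d$, whose closed $\rho$-balls of radius $1/8$ cover at least half of~$A$.
\end{step}

\begin{step}[Selection of $F$]
By~\eqref{frostman}, $\rho[A]\leq Mr^{d-1}/(2\Theta)$. Using~(b), choose closed balls $B_i$ centred at~$y_i$, with radii in $(1/8,1/4)$, each of which separates the endpoints of at most $4Mr^{d-1}/\Theta$ edges of~$A$. Let $F_i:=(A\cap B_i)\setminus\bigcup_{l<i}B_l$. By~\eqref{fat} and the choice of~$\Theta$,
\[
 \sum_i\cut(F_i,S\setminus F_i)\leq\cut(A,S\setminus A)+\frac{8b^dMr^{d-1}}{\Theta}\leq2\gamma\abs A^{(d-1)/d}.
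\]
On the other hand, (a) gives $\sum_i\Per(F_i)\geq\Per(\bigcup_iF_i)\geq\frac12\abs A^{(d-1)/d}$. Hence one of the non-empty sets $F_i$, which we call $F$, satisfies $\cut(F,S\setminus F)\leq4\gamma\Per(F)$. Its diameter is at most~$1/2$.

We have the identity $\Phi(F)+\Phi(S\setminus F)=\Phi(S)+2\cut(F,S\setminus F)$. Together with~\eqref{minimal}, it yields
\[
 \cut(F,D\setminus F)-\tfrac14\nu(F)\leq8\gamma\Per(F)\leq\tfrac16\big(\cut(F,D\setminus F)+\nu(F)\big).
\]
This is the required inequality.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:partition}]
The Klein--Plotkin--Rao theorem~\cite{KPR} (see also~\cite{FT,LN}) states that a finite planar graph with edge lengths $\ell_e\geq0$ has a partition into sets of diameter at most~$\Delta$, for the path distance of the whole graph, that cuts at most $C\sum_e\ell_e/\Delta$ edges. Here $C$ is an absolute constant. With $\ell_e:=\rho(e)$ the path distance dominates~$\rho$, and this settles the case of a finite set $X\subseteq\Z^2$.

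Now let $X=\Z^d$. After replacing $\rho$ by $\min\{\rho/(2\Delta),1\}$, we look for classes of diameter at most $1/2$, with at most $C_d\rho[\Z^d]$ edges cut. Let $y$ be a point outside the exceptional finite set. By~(b), there is $t\in(0,1/4)$ such that the finite set $D:=\{\rho(\cdot,y)>t\}$ satisfies $\Per(D)\leq4\rho[\Z^d]$. The complement of $D$ is our first class.

Starting from $D_0:=D$, let $F_j\subseteq D_j$ be given by Lemma~\ref{lemma:piece} and let $D_{j+1}:=D_j\setminus F_j$, until no point is left. Let $c:=\sum_j\cut(F_j,D_{j+1})$ be the number of edges between different sets~$F_j$. Since $\sum_j\cut(F_j,\Z^d\setminus D_j)=\Per(D)+c$, we obtain
\[
 c\leq\frac12\sum_j\nu_{D_j}(F_j)\leq\frac12\big(\Per(D)+c+2\Theta\rho[D]\big).
\]
The total number of cut edges is therefore $\Per(D)+c\leq(8+2\Theta)\rho[\Z^d]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grid}]
Let $\rho(x,x'):=\dist(u(x),u(x'))$. We abbreviate $s(u(x))$ and $R(u(x))$ to $s_x$ and~$R_x$. Given a parameter $t\in[0,1)$, to be chosen in Step~2, we set $K(x):=\lfloor\log_2R_x-t\rfloor-2$ if $R_x>0$, and $K(x):=-\infty$ otherwise. In the first case,
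\begin{equation}\label{top}
 R_x/16<2^{K(x)}\leq R_x/4.
\end{equation}
For $k\in\Z$, let
\[
 Z_k:=\{x\in X\colon k\leq K(x),\ s_x\leq70\cdot2^k\}.
\]
As $u$ takes finitely many values, only finitely many of these sets are non-empty.

\setcounter{step}{0}
\begin{step}[Construction of $v$]
If $Z_k\neq\emptyset$, we define
\[
 \varphi_k(x):=\big(2^k-\rho(x,Z_k)\big)_+,\qquad
 \rho_k(x,x'):=\min\{\rho(x,x'),\,\varphi_k(x)+\varphi_k(x')\}.
\]
Since $\varphi_k$ is non-negative and $1$-Lipschitz, $\rho_k$ is a pseudo-distance. On $Z_k$ it coincides with $\min\{\rho,2^{k+1}\}$. We apply Proposition~\ref{prop:partition} to $\rho_k$ with $\Delta=2^k$, and restrict the partition to~$Z_k$. This gives a partition of $Z_k$ into sets of $\rho$-diameter at most~$2^k$, and the number $n_k$ of edges of $Z_k$ that it cuts satisfies
\begin{equation}\label{nk}
 2^kn_k\leq C_d\,\rho_k[X].
\end{equation}

Choose a representative in each class. For $x\in Z_k$, let $c_k(x)$ be the value of $u$ at the representative of the class of~$x$. For $x\notin Z_k$, let $c_k(x):=u(x)$. Then $\dist(c_k(x),u(x))\leq2^k$, and $c_k(x)=u(x)$ for all sufficiently negative~$k$. We define $v(x)$ as the endpoint of the lifting, issued from~$\tilde y_0$, of the broken geodesic through
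\[
 y_0,\ c_{K(x)}(x),\ c_{K(x)-1}(x),\ \ldots,\ u(x).
\]
If $K(x)=-\infty$, then $u(x)=y_0$ and we put $v(x):=\tilde y_0$.

The part of this curve that follows $c_{k+1}(x)$ has length at most $\sum_{i\leq k}3\cdot2^i=6\cdot2^k$. By~\eqref{top}, the whole curve has length at most $\dist(u(x),y_0)+4\cdot2^{K(x)}\leq2\dist(u(x),y_0)$. This proves the pointwise bound. As a consequence, for any edge $e=\{x,x'\}$,
\begin{equation}\label{crude}
 \dist(v(x),v(x'))\leq4R_x+2\rho(e).
\end{equation}
Indeed, if $R_x=\dist(u(x),y_0)$ we pass through~$\tilde y_0$. If $R_x$ is the diameter of the fibre, we pass through a point of $\pi^{-1}(u(x))$ at distance $\rho(e)$ from~$v(x')$.
\end{step}

\begin{step}[Edges along which $K$ varies]
Let $e=\{x,x'\}$ be an edge with $R_x\leq R_{x'}$. If $R_x>0$, the set of parameters $t$ for which $K(x)\neq K(x')$ has measure at most $\log_2(R_{x'}/R_x)\leq3\rho(e)/R_x$. Hence the product of $4R_x+2\rho(e)$ with the indicator of this set has mean at most $14\rho(e)$. The same bound is trivial if $R_x=0$. By~\eqref{crude}, we can fix $t$ so that the edges with $K(x)\neq K(x')$ contribute at most $14\rho[X]$ to $\sum\dist(v(x),v(x'))$.
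\end{step}

\begin{step}[The remaining edges]
Suppose that $K(x)=K(x')=K$ and $v(x)\neq v(x')$. Then there is a largest $k\leq K$ such that $c_k(x)\neq c_k(x')$. We claim that
\begin{equation}\label{level}
 \dist(v(x),v(x'))\leq64\cdot2^k+2\rho(e).
\end{equation}
If $k=K$, this follows from~\eqref{top} and~\eqref{crude}. If $k<K$, the two lifted curves agree up to their point over $c_{k+1}(x)$, so the distance is at most $12\cdot2^k$.

If both $x$ and $x'$ belong to $Z_k$, then $e$ is one of the $n_k$ cut edges. Otherwise, we may assume that $s_x>70\cdot2^k$. If $\rho(e)\geq2^k$, then~\eqref{level} bounds the distance by $66\rho(e)$. If $\rho(e)<2^k$, take $b\in\pi^{-1}(u(x))$ at distance $\rho(e)$ from~$v(x')$. Then $\dist(v(x),b)<67\cdot2^k<s_x$, so $v(x)=b$ and the distance equals~$\rho(e)$. Summing over all edges and using~\eqref{nk}, we find
\begin{equation}\label{sum}
 \sum_{x\sim x'}\dist(v(x),v(x'))\leq80\rho[X]+64\,C_d\sum_e\sum_k\rho_k(e).
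\end{equation}
\end{step}

\begin{step}[Counting the scales]
Fix an edge $e=\{x,x'\}$ with $\ell:=\rho(e)>0$. We have $\rho_k(e)\leq\min\{\ell,2^{k+1}\}$, so the indices with $2^k\leq4\ell$ contribute at most $16\ell$ to $\sum_k\rho_k(e)$.

Let $I$ be the set of indices such that $2^k>4\ell$ and $\rho_k(e)>0$. If $k\in I$, one endpoint of $e$ lies at $\rho$-distance less than $2^k$ from a point $z\in Z_k$, and $s_z\leq70\cdot2^k$, $R_z\geq4\cdot2^k$. Every $y\in\NN$ with $\dist(y,u(x))\leq\ell$ is then within $\frac32\,2^k$ of~$u(z)$. Since $s$ and $R$ are $2$-Lipschitz,
\[
 s(y)/73\leq2^k\leq R(y).
\]
It follows that $\abs I\leq Cw(y)$ for all such~$y$. Any curve from $u(x)$ to $u(x')$ has length at least $\ell$ inside this ball, whence $\abs I\ell\leq C\dist^w(u(x),u(x'))$. As $\dist^w\geq(\log2)\dist$, the proposition follows from~\eqref{sum}.\qedhere
\end{step}
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sect:main}

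Write $V:=\Var^w(u,\Omega)$ and fix a Borel representative of~$u$.

\setcounter{step}{0}
\begin{step}[Extension]
This step is omitted for planar open sets. Let $\Omega$ be a bounded Lipschitz domain. By Lemma~\ref{lemma:var}(v) and the scalar Poincar\'e inequality, there is $y_1\in\NN$ such that $f:=\dist^w(u,y_1)$ satisfies $\|f\|_{L^1(\Omega)}+\abs{\D f}(\Omega)\leq C_\Omega V$. The trace inequality, applied to the translates of the graphs that describe $\partial\Omega$, gives
\[
 \int_{\{x\in\Omega\colon\dist(x,\partial\Omega)\leq t\}}f\,\d x\leq C_\Omega\,tV\qquad\text{for all }t>0.
\]
Extend $u$ by the constant $y_1$ outside $\Omega$, and $f$ by zero. If $x\notin\Omega_z$, then $\dist^w(u(x+z),u(x))\leq f(x)+f(x+z)$, and whichever of the points $x$, $x+z$ lies in $\Omega$ is within $\abs z$ of~$\partial\Omega$. Therefore $\Var^w(u,\R^d)\leq C_\Omega V$.
\end{step}

\begin{step}[Discretisation]
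For $h>0$ and $p\in\Z^d$, let $Q_{h,p}:=hp+[0,h)^d$. In the Lipschitz case we take $X_h:=\Z^d$. In the planar case, $X_h$ is the finite set of those $p$ for which $\overline{Q}_{h,p}\subseteq\Omega\cap\{\abs x<1/h\}$. Below, $C$ denotes $C_\Omega$ in the first case and an absolute constant in the second.

For $a\in[0,h)^d$ and $p\in X_h$, let $u_h$ be equal to $u(hp+a)$ on~$Q_{h,p}$. By Fubini's theorem and Lemma~\ref{lemma:var}(iii), the quantity
\[
 h^{d-1}\sum_{p\sim p'}\dist^w\big(u(hp+a),u(hp'+a)\big)+\frac1h\sum_{p\in X_h}\int_{Q_{h,p}}\dist^w(u_h,u)\,\d x
\]
has mean at most $CV$ with respect to~$a$. We choose $a$ so that it is at most~$CV$. Then $\dist(u_h,u)\to0$ in $L^1_{\mathrm{loc}}(\Omega)$ as $h\to0$.

Proposition~\ref{prop:grid} provides a lifting $v_h$ of $u_h$, constant on each cell, with $\dist(v_h,\tilde y_0)\leq2\dist(u_h,y_0)$. For $\omega\Subset\Omega$ and small $h$, the sum $\sum_i\Var_{\mathbf e_i}(v_h,\omega)$ is at most $h^{d-1}$ times the sum of the jumps of $v_h$ between adjacent cells. Hence $\Var(v_h,\omega)\leq CV$.
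\end{step}

\begin{step}[Passage to the limit]
Let $(b_i)$ be a dense sequence in~$\EE$. For each $i$, the functions $\dist(v_h,b_i)$ are bounded in $\BV_{\mathrm{loc}}(\Omega)$. Along a subsequence, all of them converge a.e., and $u_h\to u$ a.e. At almost every point $x$, the sequence $v_h(x)$ is then bounded, and any two of its cluster points have the same distance from every~$b_i$. So $v_h(x)$ converges to a point~$v(x)$. The map $v$ lifts $u$ and satisfies the pointwise bound, and $\Var(v,\Omega)\leq CV$ by Lemma~\ref{lemma:var}(ii). Estimate~\eqref{log} follows because $w\leq\log(2+\diam\NN/\sys)$.\qed
\end{step}

\begin{proof}[Proof of Corollary~\ref{cor}]
If there are two sheets, then $R\leq s$ and $w\leq\log3$, which proves~(i). For~(ii), we use the inequality $a\log(2+b)\leq a\log(2+a)+b$, valid for $a,b\geq0$. Together with~\eqref{sobolev}, it gives
\[
 \Var^w(u,\Omega)\leq\int_\Omega\left(\abs{\nabla u}\log(2+\abs{\nabla u})+\frac{\dist(u,y_0)}{\sys}\right)\d x<+\infty.\qedhere
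\]
\end{proof}

\section{Proof of Theorem~\ref{th:sharp}}\label{sect:sharp}

Let $G:=(\R\times\Z)\cup(\Z\times\R)$, with its length distance, and let $P\colon T\to G$ be its universal covering. The space $T$ is a locally finite metric tree. In each unit square of the lattice $\Z^2$, consider the radial projection from the centre onto the boundary. These projections define a retraction $\RR$ onto~$G$, such that
\begin{equation}\label{retraction}
 \abs{\RR(z)-z}\leq1,\qquad\abs{\nabla\RR(z)}\leq\frac{C}{\dist\big(z,(\frac12,\frac12)+\Z^2\big)}.
\end{equation}
For $x\in\R^d$, we write $x':=(x_1,x_2)$.

\begin{lemma}\label{lemma:tree}
Let $n\geq8$ be an integer and let $y\in\R^2$. If $\tau\colon(0,1)^d\to T$ is measurable and $P(\tau(x))\equiv\RR(nx'+y)$ modulo $n\Z^2$ for a.e.~$x$, then $\Var(\tau,(0,1)^d)\geq c_d\,n\log n$.
\end{lemma}

\begin{proof}
By slicing, Fatou's lemma and Lemma~\ref{lemma:var}(i),~(iii), we may assume that $d=2$. After a dilation, $\tau$ is defined on $Q:=(0,n)^2$, we have $P(\tau(x))\equiv\RR(x+y)$, and we must show that $\Var(\tau,Q)\geq cn^2\log n$.

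Let $\|z\|:=\dist(z,n\Z^2)$ and, for $p\in T$, let $x_p:=P(p)-y$. By~\eqref{retraction},
\begin{equation}\label{noncontract}
 \|x-x_p\|\leq1+\dist(\tau(x),p)\qquad\text{for a.e. }x\in Q\text{ and all }p\in T.
\end{equation}
Choose a median $o\in T$, that is, a point such that the preimage under $\tau$ of each component of $T\setminus\{o\}$ has area at most $n^2/2$. For $p\neq o$, let $A_p$ be the set of points $x\in Q$ such that $p$ lies on the arc $[o,\tau(x)]$. Then $\abs{A_p}\leq n^2/2$. The relative isoperimetric inequality in~$Q$, rearrangement and~\eqref{noncontract} give
\[
 \Var(\mathbf 1_{A_p},Q)\geq c\abs{A_p}^{1/2}\geq c\int_{A_p}\frac{\d x}{\|x-x_p\|}\geq c\int_{A_p}\frac{\d x}{1+\dist(\tau(x),p)}.
\]
Since $T$ is a tree, $\dist(\tau(x),\tau(\bar x))=\int_T\abs{\mathbf 1_{A_p}(x)-\mathbf 1_{A_p}(\bar x)}\d\H^1(p)$. By Fatou's lemma and Fubini's theorem, we deduce
\[
 \Var(\tau,Q)\geq\int_T\Var(\mathbf 1_{A_p},Q)\,\d\H^1(p)\geq c\int_Q\log\big(1+\dist(\tau(x),o)\big)\,\d x.
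\]
By~\eqref{noncontract}, the last integrand is at least $\log(n/4)$ on half of~$Q$.
\end{proof}

We now replace $G$ by a surface. Let $f(z):=1+\cos2\pi z_1+\cos2\pi z_2$ and
\[
 \Sigma:=\{(z,t)\in\R^2\times\R\colon t^2=f(z)\},
\]
with the metric induced by~$\R^3$. Zero is a regular value of $f$, we have $f\geq1$ on~$G$, and $f=-1$ at the centres of the squares. The surface $\Sigma$ is smooth, connected and complete, and $\Z^2$ acts on it by isometries with compact quotient. The maps
\[
 \iota\colon G\to\Sigma,\quad\iota(z):=\big(z,\sqrt{f(z)}\big),\qquad
 r\colon\Sigma\to G,\quad r(z,t):=\RR(z)
\]
are Lipschitz and $\Z^2$-equivariant, and $r\circ\iota$ is the identity. Let $\EE$ be the universal covering of~$\Sigma$. Any Lipschitz map $\Sigma\to G$ lifts to a map $\EE\to T$ with the same Lipschitz constant. We denote by $\tilde r$ a lifting of~$r$.

\paragraph{Proof of (i).}
We may assume that $(0,1)^d\subseteq\Omega$. Let $\NN_n:=\Sigma/n\Z^2$. Its diameter is at most~$Cn$, and its systole is at least that of~$\NN_1$, which it covers. Let $u(x)$ be the class of $\iota(\RR(nx'))$. By~\eqref{retraction} and~\eqref{sobolev}, $u\in W^{1,p}$ for all $p<2$ and $\Var(u,\Omega)\leq C_\Omega n$. If $v\colon\Omega\to\EE$ lifts~$u$, then Lemma~\ref{lemma:tree} applies to $\tilde r\circ v$, so $\Var(v,\Omega)\geq c_d\,n\log n$.\qed

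\medskip
For the other two statements, we use the averaging argument of Hardt, Kinderlehrer and Lin~\cite{HKL}. Let $F$ be a smooth $\R^2$-valued map on an open subset of $\R^d$, and let $u_y:=\iota(\RR(F+y))$. By Sard's theorem, for a.e. $y\in(0,1)^2$ the map $u_y$ is locally Lipschitz away from a submanifold of codimension two. By~\eqref{retraction} and Fubini's theorem,
\begin{equation}\label{HKL}
 \int_{(0,1)^2}\int\Psi(\abs{\nabla u_y})\,\d x\,\d y\leq C_\Psi\int\Psi(\abs{\nabla F})\,\d x
\end{equation}
if $\Psi(t)=t^p$ with $1\leq p<2$, or $\Psi(t)=t\log^\alpha(2+t)$ with $0\leq\alpha<1$. We recall that closed $\H^{d-1}$-null sets are removable for Sobolev maps.

Let $B$ be a ball centred at the origin that contains $[0,1]^d$. Choose $\phi\in C^\infty_{\mathrm c}(B,[-\frac12,\frac32]^2)$ with $\phi(x)=x'$ on $(0,1)^d$. For $j\geq1$, choose balls $x_j+2r_jB\subseteq\Omega$ with disjoint closures, converging to a point, where $r_j:=r_02^{-j}$. We set $\phi_j(x):=\phi((x-x_j)/r_j)$ and $Q_j:=x_j+r_j(0,1)^d$.

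\paragraph{Proof of (ii).}
Let $n_j:=\max\{8,\lceil2^{(d-1)j}j^{-2}\rceil\}$ and $F:=\sum_jn_j\phi_j$. The map $F$ is integrable, and smooth except at one point. For $0\leq\alpha<1$,
\[
 \int_\Omega\abs{\nabla F}\log^\alpha(2+\abs{\nabla F})\,\d x\leq C\sum_jj^{\alpha-2}<+\infty.
\]
By~\eqref{HKL}, applied along a sequence $\alpha\to1$, the map $u:=u_y$ has the stated regularity for a.e.~$y$. If $v$ lifts~$u$, we apply Lemma~\ref{lemma:tree} to $\tilde r\circ v$ on each cube~$Q_j$ and obtain
\[
 \Var(v,\Omega)\geq c\sum_jr_j^{d-1}n_j\log n_j=+\infty,
\]
because the general term is of order~$1/j$.\qed

\paragraph{Proof of (iii).}
Take integers $n_j\geq8$ with $r_j^{d-1}\log n_j\geq1$. Let $m_1:=0$, $m_{j+1}:=m_j+3n_j+3$, and
\[
 I_j:=[m_j,m_j+3n_j],\qquad S_j:=I_j\times I_j,\qquad S_j^+:=[m_j-1,m_j+3n_j+1]^2.
\]
Choose a smooth function $\lambda\colon\R^2\to(0,1]$ such that $\lambda=1/n_j$ on~$S_j$, $\lambda\geq1/n_j$ on~$S_j^+$, and $\lambda=1$ outside $\bigcup_jS_j^+$. Let $\Sigma'$ be the surface $\Sigma$ with the line element multiplied by~$\lambda(z)$. It is complete, because the compact sets $S_j^+$ are at mutual distance at least~$1$ and $\lambda=1$ between them.

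Let $b_j:=(m_j+n_j,m_j+n_j)$. For $y\in(0,1)^2$, define
\[
 u:=\iota\big(\RR(b_j+y+n_j\phi_j)\big)\qquad\text{on }x_j+r_jB.
\]
The argument of $\RR$ stays in~$S_j$. Near the boundary of the ball, $u$ equals $q_j:=\iota(\RR(b_j+y))$. Travelling along $\iota(G)$ through $S_1,\ldots,S_j$, we see that $\dist(q_1,q_j)\leq Cj$ in~$\Sigma'$. On the annulus $x_j+r_j(2B\setminus B)$, we let $u$ run radially along a minimising geodesic from $q_j$ to~$q_1$. Elsewhere we put $u:=q_1$. By~\eqref{HKL}, the mean over $y$ of $\int_\Omega\abs{\nabla u}^p$, computed in~$\Sigma'$, is at most $C_p\sum_jj^pr_j^{d-p}$. This is finite for $p<2$. Also, $\dist(u,q_1)\leq Cj$ on the $j$-th ball. Hence, for a.e.~$y$, $u\in W^{1,p}(\Omega,\Sigma')$ for all $p<2$.

Let $\Pi_j$ be the nearest-point projection of $\R^2$ onto~$S_j$, which maps $G$ into itself. The map $\Pi_j\circ r$ is locally constant away from the strips $\{z_1\in I_j\}$ and $\{z_2\in I_j\}$, and $\lambda\geq1/n_j$ near these strips. Therefore $\Pi_j\circ r\colon\Sigma'\to G$ is $Cn_j$-Lipschitz, and so is its lifting to the universal coverings. We compose this lifting with any lifting $v$ of $u$ and apply Lemma~\ref{lemma:tree} on~$Q_j$. This gives $\Var(v,Q_j)\geq c\,r_j^{d-1}\log n_j\geq c$ for every~$j$, so $\Var(v,\Omega)=+\infty$.\qed

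\section{Proof of Theorem~\ref{th:exact}}\label{sect:exact}

\setcounter{step}{0}
\begin{step}[From random sections to liftings]
Suppose that~\eqref{random} holds, and let $v_\xi:=\sigma_\xi\circ u$. By Lemma~\ref{lemma:var}(i), Fatou's lemma and Fubini's theorem, $\Ex\Var(v_\xi,\Omega)\leq L\Var(u,\Omega)$. So one of the liftings $v_\xi$ satisfies $\Var(v_\xi,\Omega)\leq L\Var(u,\Omega)$.

Fix $d\geq3$, and let $L_*$ be the infimum of the constants for which the lifting estimate holds on all smooth bounded domains of~$\R^d$. We have just seen that $L_*\leq\Lambda(\pi)$. In the next two steps we assume $L_*<+\infty$ and construct a random section that satisfies~\eqref{random} with $L=L_*$. This will show that $L_*=\Lambda(\pi)$ and that the infimum defining $\Lambda(\pi)$ is attained, which proves (i) and~(ii).
\end{step}

\begin{step}[Weighted graphs as domains]
Let $a_1,\ldots,a_m\in\NN$, and let $c_{ij}>0$ for $i<j$. We claim that
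\begin{equation}\label{graph}
 \inf_{b_i\in\pi^{-1}(a_i)}\ \sum_{i<j}c_{ij}\dist(b_i,b_j)\leq L_*\sum_{i<j}c_{ij}\dist(a_i,a_j).
\end{equation}
Choose points $z_1,\ldots,z_m\in\R^3\subseteq\R^d$ in general position, so that the segments $[z_i,z_j]$ meet only at their endpoints. Take $r>0$ so small that the balls $B_i$ of centre $z_i$ and radius $r$ have disjoint closures, and that $\overline B_i$ meets only the segments issued from~$z_i$. Let $W_{ij}$ be the open circular cylinder, with cross-section of area $\eps c_{ij}$, around the part of $[z_i,z_j]$ at distance more than $r/2$ from both endpoints. For small $\eps$, these cylinders are pairwise disjoint, and the two end portions of $W_{ij}$ of length $r/4$ lie in $B_i$ and~$B_j$.

Slightly enlarging the union of the balls and the cylinders along its re-entrant edges, we obtain a smooth bounded domain~$\Omega_\eps$. The middle cross-sections of the cylinders divide it into $m$ parts. Let $u:=a_i$ on the part that contains~$B_i$. Then
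\[
 \Var(u,\Omega_\eps)=\kappa_d\,\eps\sum_{i<j}c_{ij}\dist(a_i,a_j).
\]
Let $v$ be a lifting with $\Var(v,\Omega_\eps)\leq(L_*+\eps)\Var(u,\Omega_\eps)=\mathrm O(\eps)$. By Lemma~\ref{lemma:var}(v), there is $b_i\in\pi^{-1}(a_i)$ with $\int_{B_i}\dist(v,b_i)=\mathrm O(\eps)$. On $B_i$, the indicator of $\{v\neq b_i\}$ equals $\min\{\dist(v,b_i)/s(a_i),1\}$. This set therefore has volume and relative perimeter $\mathrm O(\eps)$. By the relative isoperimetric inequality, its volume is in fact $\mathrm O(\eps^{d/(d-1)})=\mathrm o(\eps)$.

Consider the segments of $W_{ij}$ that are parallel to the axis. Except for a family of cross-sectional area $\mathrm o(\eps)$, each of them meets both $\{v=b_i\}$ and $\{v=b_j\}$ in sets of positive length. Applying Lemma~\ref{lemma:var}(iv) to the function $\dist(v,b_i)$, we obtain
\[
 \Var(v,W_{ij})\geq\kappa_d\,\eps\,c_{ij}(1-\mathrm o(1))\dist(b_i,b_j).
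\]
We sum over $i<j$, divide by $\eps$ and let $\eps\to0$. This proves~\eqref{graph}. By monotonicity in the weights, \eqref{graph} holds for all $c_{ij}\geq0$.
\end{step}

\begin{step}[Duality]
Let $(a_i)_{i\geq1}$ be dense in $\NN$, and fix~$m$. Let $\mathscr C$ be the set of vectors that dominate, entry by entry, a convex combination of vectors $(\dist(b_i,b_j))_{i<j\leq m}$ with $b_i\in\pi^{-1}(a_i)$. By~\eqref{graph} and the separation theorem, $(L_*\dist(a_i,a_j))_{i<j\leq m}$ lies in the closure of~$\mathscr C$. So there are random points $b^m_i\in\pi^{-1}(a_i)$ such that
\[
 \Ex\dist(b^m_i,b^m_j)\leq L_*\dist(a_i,a_j)+1/m\qquad\text{for }i,j\leq m.
\]
As $\pi$ is normal, we can compose with a deck transformation and assume that $b_1^m$ is a fixed point of~$\EE$. Bounded subsets of a fibre are finite, so for each $i$ the laws of $b_i^m$ are tight. By Prokhorov's theorem on $\prod_i\pi^{-1}(a_i)$, there is a random sequence $b_i\in\pi^{-1}(a_i)$ with $\Ex\dist(b_i,b_j)\leq L_*\dist(a_i,a_j)$ for all~$i,j$.

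For $y\in\NN$, let $i_k(y)$ be the first index $i$ such that $\dist(a_i,y)<2^{-k}$. Since $\sum_k\Ex\dist(b_{i_k(y)},b_{i_{k+1}(y)})$ is finite, the sequence $b_{i_k(y)}$ converges almost surely. Let $\sigma_\xi(y)$ be the limit when it exists, and the value at $y$ of a fixed Borel section otherwise. This is a random section, and by Fatou's lemma it satisfies~\eqref{random} with $L=L_*$.
\end{step}

\begin{step}[Proof of (iii)]
Let $a_1,\ldots,a_m$ be the centres of the balls, let $r:=\sys/10$, and take $K\geq0$ with $2^Kr\geq\diam\NN$. Following~\cite{CKR,FRT}, we order the centres uniformly at random, we pick $\beta\in[1,2]$ uniformly and independently, and we put $r_k:=\beta2^kr$. For $0\leq k\leq K$, let $c_k(y)$ be the first centre at distance at most $r_k$ from~$y$. The point $c_K(y)$ does not depend on~$y$. Starting from a fixed point over it, we lift the broken geodesic through $c_K(y),\ldots,c_0(y),y$, and we call the endpoint~$\sigma(y)$. This defines a random section; measurability holds because $\sigma(y)$ is the only point of its fibre within $2r$ of the lifted point~$c_0(y)$.

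Let $\delta:=\dist(y,y')$. If $c_k(y)=c_k(y')$ for all $k$, then $\sigma(y)$ and $\sigma(y')$ are at distance at most~$4r$. Since $8r<\sys$, their distance is exactly~$\delta$. Otherwise, if $k$ is the largest index where the centres differ, the distance is at most $12r_k\leq24\cdot2^kr$.

Label the centres so that $\alpha_j:=\dist(a_j,\{y,y'\})$ is non-decreasing. Suppose that $c_k(y)\neq c_k(y')$, and let $a_j$ be the first centre, in the random order, with $\alpha_j\leq r_k$. Then $r_k\in J_j:=[\alpha_j,\alpha_j+\delta]$, and $a_j$ precedes $a_1,\ldots,a_{j-1}$. Therefore
\[
 \Ex\dist(\sigma(y),\sigma(y'))\leq\delta+\sum_{j,k}24\cdot2^kr\,\frac{\abs{J_j\cap[2^kr,2^{k+1}r]}}{j\,2^kr}
 \leq\delta+24\,\delta\sum_{j=1}^m\frac1j,
\]
which gives the upper bound.

For the lower bound, take a closed geodesic of length $\sys$ whose liftings are not closed, and divide it into minimising arcs of small length~$\eps$. For any section, the images of the endpoints of each arc are at distance at least~$\eps$. For at least one arc they are not joined by a lifting of that arc, and then their distance is at least $\sys-\eps$. Summing over the arcs, \eqref{random} yields $L\sys\geq2\sys-2\eps$. Hence $L\geq2$.
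\end{step}

\begin{step}[Proof of (iv)]
Let $\xi$ be uniform in $[0,1)^n$, and let $\sigma_\xi(y)$ be the representative of $y$ in $\xi+[0,1)^n$. If $t\in\R^n$ is a shortest representative of $y'-y$, then $\sigma_\xi(y')-\sigma_\xi(y)-t$ has entries in $\{0,\pm1\}$, and the $i$-th one is non-zero with probability~$\abs{t_i}$. Hence~\eqref{random} holds with $L=1+\sqrt n$.

Conversely, assume~\eqref{random}. The argument of Step~1, applied to the identity map on~$\T^n$, gives a section $v\in\BV(\T^n,\R^n)$ with $\Var(v,\T^n)\leq L$. Locally, $v(x)-x$ takes values in~$\Z^n$. Thus $\D v$ is the sum of $\mathrm{Id}\,\d x$ and of a jump part $(v^+-v^-)\otimes\nu\,\d\H^{n-1}$, carried by the jump set~$J_v$. Since the divergence of $v$ has zero total mass, $\int_{J_v}(v^+-v^-)\cdot\nu\,\d\H^{n-1}=-n$. By Lemma~\ref{lemma:var}(iv),
\[
 L\geq\Var(v,\T^n)=1+\kappa_n\int_{J_v}\abs{v^+-v^-}\d\H^{n-1}\geq1+n\kappa_n .
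\]
This completes the proof.\qed
\end{step}

\begin{thebibliography}{99}\small

\bibitem{AKPW} N.~Alon, R.~M. Karp, D.~Peleg and D.~West. A graph-theoretic game and its application to the $k$-server problem. \emph{SIAM J. Comput.} 24 (1995), 78--100.

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara. \emph{Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

\bibitem{Bartal} Y.~Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. In \emph{Proc. 37th FOCS} (1996), 184--193.

\bibitem{BC} F.~Bethuel and D.~Chiron. Some questions related to the lifting problem in Sobolev spaces. \emph{Contemp. Math.} 446 (2007), 125--152.

\bibitem{BBM} J.~Bourgain, H.~Brezis and P.~Mironescu. Lifting in Sobolev spaces. \emph{J. Anal. Math.} 80 (2000), 37--86.

\bibitem{CKR} G.~Calinescu, H.~Karloff and Y.~Rabani. Approximation algorithms for the $0$-extension problem. \emph{SIAM J. Comput.} 34 (2005), 358--372.

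\bibitem{CDS} G.~Canevari, F.~L. Dipasquale and B.~Stroffolini. Liftings of Sobolev maps into closed Riemannian manifolds via double coverings and minimal connections relative to planar sets, with an application to ferronematics. arXiv:2603.01985.

\bibitem{CL} G.~Canevari and V.~P.~C. Le. Energy-minimizing torus-valued maps with prescribed singularities, Plateau's problem, and BV-lifting. arXiv:2304.11349.

\bibitem{CO1} G.~Canevari and G.~Orlandi. Topological singular set of vector-valued maps, I: applications to manifold-constrained Sobolev and BV spaces. \emph{Calc. Var. Partial Differential Equations} 58 (2019). arXiv:1712.10203.

\bibitem{CO} G.~Canevari and G.~Orlandi. Lifting for manifold-valued maps of bounded variation. \emph{J. Funct. Anal.} 278 (2020). arXiv:1907.06395.

\bibitem{CCGM} S.~Conti, V.~Crismale, A.~Garroni and A.~Malusa. Phase-field approximation of sharp-interface energies accounting for lattice symmetry. Preprint.

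\bibitem{DI} J.~D\'avila and R.~Ignat. Lifting of BV functions with values in $S^1$. \emph{C. R. Math. Acad. Sci. Paris} 337 (2003), 159--164.

\bibitem{FRT} J.~Fakcharoenphol, S.~Rao and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{J. Comput. System Sci.} 69 (2004), 485--497.

\bibitem{FT} J.~Fakcharoenphol and K.~Talwar. An improved decomposition theorem for graphs excluding a fixed minor. In \emph{Proc. APPROX--RANDOM} (2003), 36--46.

\bibitem{GVY} N.~Garg, V.~V. Vazirani and M.~Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. \emph{SIAM J. Comput.} 25 (1996), 235--251.

\bibitem{GMS} M.~Giaquinta, G.~Modica and J.~Sou\v{c}ek. \emph{Cartesian currents in the calculus of variations II}. Springer, 1998.

\bibitem{HKL} R.~Hardt, D.~Kinderlehrer and F.-H. Lin. Existence and partial regularity of static liquid crystal configurations. \emph{Comm. Math. Phys.} 105 (1986), 547--570.

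\bibitem{IL} R.~Ignat and X.~Lamy. Lifting of $\mathbb{RP}^{d-1}$-valued maps in BV and applications to uniaxial $Q$-tensors. With an appendix on an intrinsic BV-energy for manifold-valued maps. \emph{Calc. Var. Partial Differential Equations} 58 (2019). arXiv:1706.01281.

\bibitem{KPR} P.~Klein, S.~A. Plotkin and S.~Rao. Excluded minors, network decomposition, and multicommodity flow. In \emph{Proc. 25th STOC} (1993), 682--690.

\bibitem{KS} N.~J. Korevaar and R.~M. Schoen. Sobolev spaces and harmonic maps for metric space targets. \emph{Comm. Anal. Geom.} 1 (1993), 561--659.

\bibitem{LN} J.~R. Lee and A.~Naor. Extending Lipschitz functions via random metric partitions. \emph{Invent. Math.} 160 (2005), 59--95.

\bibitem{Merlet} B.~Merlet. Two remarks on liftings of maps with values into $S^1$. \emph{C. R. Math. Acad. Sci. Paris} 343 (2006), 467--472.

\bibitem{MVS} P.~Mironescu and J.~Van Schaftingen. Lifting in compact covering spaces for fractional Sobolev mappings. \emph{Anal. PDE} 14 (2021), 1851--1871.

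\bibitem{Muller} O.~M\"uller. A note on closed isometric embeddings. \emph{J. Math. Anal. Appl.} 349 (2009), 297--298.

\bibitem{VS} J.~Van Schaftingen. Lifting of fractional Sobolev mappings to noncompact covering spaces. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 42 (2025), 41--84.

\end{thebibliography}

\end{document}
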